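\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\fp}{\phi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\kl}{kl}

\title{Cuckoo Filter: Constant-Length Fingerprints\\ and Exact Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cuckoo filter with constant block size needs fingerprints of logarithmic length, and Eppstein (SWAT 2016) proved that logarithmic length suffices for a simplified filter. We remove this requirement by making two changes: equal fingerprints with the same two cells share a slot, and the second cell is taken from an explicit graph of large girth. For every constant block size $b\ge2$ and every fingerprint length, the resulting filter succeeds with high probability at all loads below the threshold of fully random blocked cuckoo hashing. Queries still read two cells and obey the same false positive bound; deletions use counters that queries never read. For each constant fingerprint length we determine the exact load threshold. Every graph of large enough girth attains it, some graphs do so with exponentially small failure probability, and no graph exceeds it. We also find the expected overflow of filters that do not share slots.
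\end{abstract}

\section{Introduction}

A filter answers membership queries about a set, with occasional false positives, in much less space than the set itself would take. The Bloom filter~\cite{Blo} achieves any constant false positive rate with a constant number of bits per element, however large the set is. The \emph{cuckoo filter} of Fan, Andersen, Kaminsky, and Mitzenmacher~\cite{Fan} is a popular replacement for it, because it supports deletions and its queries read only two blocks of memory. It does not scale in the same way, however. If its parameters are held constant and the set grows, it fails with probability tending to one.

A cuckoo filter for $n$ elements has $N$ cells, each with room for $b$ \emph{fingerprints} of $f$ bits. An element is hashed to a cell and a fingerprint, these two values determine a second cell, and the fingerprint must be stored in one of the two cells. The \emph{load factor} is $n/(bN)$, and the false positive rate is at most $\epsilon=2n/(N(2^f-1))$. The filter \emph{fails} when there is no way to store all of the fingerprints.

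Fan et al.\ observed that failure is likely unless $f=\Omega((\log n)/b)$, since otherwise some $2b+1$ elements have the same fingerprint and the same two cells. Eppstein~\cite{Epp} proved a converse for a simplified filter. If $b$ is a sufficiently large constant, $b\ge1+\ln(1/\delta)/(1-\ln2)$, and $f>(s+1)(\log n)/b$, then his filter fails with probability $O(n^{-s})$ at load factor $1-\delta-\delta^2$. This load is below the threshold $\alpha_b$ of fully random blocked cuckoo hashing~\cite{CSW,FR}: for $b=4$ the formula gives about $0.443$, while $\alpha_4\approx0.980$. More importantly, the condition on $f$ excludes the natural setting in which $b$ and $f$ are both constants. Recent analysis of eviction rules~\cite{Liu} also assumes logarithmic fingerprints.

In this paper we eliminate the condition on $f$. Because of the lower bound of Fan et al., this requires modifying the filter, and we do so in two ways. Elements with the same fingerprint and the same two cells share one stored copy of that fingerprint, and the graph of possible pairs of cells is chosen to have no short cycles. Neither change is enough alone. With both, we prove the following for every constant $b\ge2$.
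\begin{itemize}
\item For \emph{every} fingerprint length $1\le f\le\log N$, an explicit filter succeeds with high probability at every fixed load below $\alpha_b$ (Theorem~\ref{thm:main}). Its failure probability is smaller than every inverse polynomial when $f=o(\log N)$, and is $\exp(-N^{\Omega(1)})$ when $f$ is constant.
\item For constant $f$ there is an exact threshold $\alpha_{b,f}>\alpha_b$, given by a one-variable minimization (Theorem~\ref{thm:exact}). Below it, every graph of girth at least $3\log\log N$ succeeds with high probability, and some graphs fail with probability only $e^{-\Omega(N)}$. Above it, every graph fails with probability $1-e^{-\Omega(N)}$.
\end{itemize}
Our analysis also describes what happens without sharing, in Eppstein's filter or on any other simple graph. Below load $\alpha_b$, the expected number of fingerprints that do not fit is $(1+O(f2^{-f}))\,n\epsilon^{2b}/(2b+1)!$, even when $f$ is only a large constant (Theorem~\ref{thm:unshared}). In particular, Eppstein's conclusion holds for his own data structure with half the fingerprint length and the larger load.

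Both modifications have precedents. Building a filter from the set of distinct hash values goes back to Carter et al.~\cite{Car}, and Ting and Cole~\cite{TC} handle repeated fingerprints in cuckoo filters by chaining. Eppstein~\cite{Epp} suggested basing a cuckoo filter on an arbitrary regular graph, without analyzing that version. Apple~\cite{App} obtains the second cell by permuting cell--fingerprint pairs. Dynamic filters of other designs are known to work at constant false positive rates~\cite{PPR,ANS,BE}; our question is whether the two-cell query of the cuckoo filter can do so, and at what load. In coding theory, large girth is used to pass from small bit error to small block error below the threshold of the peeling decoder~\cite{STBM}. Peeling gets stuck before the loads that we consider, so we need a different argument. We show that a minimal set of cells causing a failure has exponentially decaying size, with no assumption about the expansion of the graph.

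Like Eppstein, we assume fully random hash functions and study whether a placement exists, not the time needed to find it. Some of our constants come from limiting arguments, so the results are asymptotic and do not give numerical guarantees for a particular table size.

\section{Preliminaries}

We review blocked cuckoo hashing, two results on load balancing that we will use, and the cuckoo filter. Throughout, $b\ge2$ is a constant, $N$ is a power of two, $\log$ has base two, and $x^+=\max(x,0)$. Graphs may have parallel edges unless they are called simple, and two parallel edges form a cycle of length two. Loops occur only inside one argument in Section~\ref{sec:exact}.

\subsection{Blocked cuckoo hashing}

In blocked cuckoo hashing~\cite{DW}, the keys are the edges of a graph $H$ on the cells. Each edge must be stored at one of its endpoints, with at most $b$ edges per cell. Let $e_H(S)$ count the edges with all endpoints in $S$. By Hall's theorem, the least number of edges that must be left out is the \emph{overflow}
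\[
\Phi(H)=\max_S\bigl(e_H(S)-b|S|\bigr),
\]
where $S$ may be empty. An \emph{obstruction} is a graph that has more than $b$ times as many edges as vertices and has no proper subgraph with this property. Thus $\Phi(H)>0$ exactly when $H$ contains an obstruction. By minimality, an obstruction with $k$ vertices is connected, has exactly $bk+1$ edges, and has minimum degree at least $b+1\ge3$. If its girth is at least $g$, the Moore bound gives
\begin{equation}\label{eq:moore}
k\ge2^{g/2+1}-2.
\end{equation}

\subsection{Load thresholds}

For an integer $d>2b$, or $d=\infty$, define
\[
\psi_d(y)=\E\bigl(\Bin(d,y/d)-b\bigr)^+,\qquad
c_{b,d}=\inf_{0<y\le d}\frac{y^2}{4\psi_d(y)}.
\]
When $d=\infty$, both $\Bin(d,y/d)$ and $\Bin(d-1,y/d)$ denote a Poisson variable of mean $y$. The derivative of $\psi_d$ is $\Pr[\Bin(d-1,y/d)\ge b]$, so $\psi_d$ is increasing and convex, with slope at most one. Taking $y=2b$ shows that $c_{b,d}\le b$. A binomial variable is below the Poisson variable of the same mean in the convex order, and converges to it as $d$ grows. Hence $c_{b,d}\ge c_{b,\infty}$ and $c_{b,d}\to c_{b,\infty}$.

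The load threshold for fully random blocked cuckoo hashing is $\alpha_b=c_{b,\infty}/b$. It was determined by Cain, Sanders, and Wormald~\cite{CSW} and by Fernholz and Ramachandran~\cite{FR}; their formula is the stationarity condition for this infimum. For $D=2^f-1>2b$ we define
\begin{equation}\label{eq:threshold}
\alpha_{b,f}=\frac{D}{2b}\ln\frac1{1-2c_{b,D}/D}.
\end{equation}
Then $\alpha_{b,f}>\alpha_b$, and $\alpha_{b,f}\to\alpha_b$ as $f\to\infty$. For example, $\alpha_{4,8}\approx0.997$.

\subsection{Load balancing on random trees}

Let $\T(d,c)$ be the Galton--Watson tree whose root has $\Bin(d,2c/d)$ children and whose other vertices have $\Bin(d-1,2c/d)$ children. Finite simple graphs $H_i$ \emph{converge} to this tree if $|E(H_i)|/|V(H_i)|\to c$ and, for each radius, the ball around a uniformly random vertex converges in distribution to the ball around the root. Such sequences exist; random graphs with the appropriate degrees are an example.

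The first result we need is Theorem~1 of Leconte, Lelarge, and Massouli\'e~\cite{LLM}, specialized to unit items with two choices.

\begin{fact}\label{fact:llm}
Suppose that graphs $H_i$ with integer vertex capacities converge to $\T(d,c)$ with independent capacities distributed as a bounded variable $W$. Then the largest fraction of the edges that can be stored within the capacities converges to
\[
\inf_q\Bigl(1-q^2+\tfrac1c\,\E\bigl[W\,\mathbf 1_{J>W}\bigr]\Bigr).
\]
Here $J\sim\Bin(d,2cq/d)$ and $J'\sim\Bin(d-1,2cq/d)$ are independent of $W$, and $q$ ranges over the solutions in $[0,1]$ of $q=\Pr[J'\ge W]$.
\end{fact}

An \emph{allocation} splits each edge into two nonnegative shares with sum one, one for each endpoint. The \emph{load} of a vertex is the sum of its shares. Every finite graph has a \emph{balanced} allocation, which minimizes the sum over vertices of every convex function of the load simultaneously~\cite{Haj}. The second result is part of Theorem~1 of Anantharam and Salez~\cite{AS}.

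\begin{fact}\label{fact:as}
There is an allocation $\Theta$ on $\T(d,c)$, in which each share is a measurable function of the isomorphism type of the tree rooted at the corresponding directed edge, with the following property. If $H_i$ converges to $\T(d,c)$, then the load of a uniformly random vertex in a balanced allocation of $H_i$ converges in distribution to the load of the root under $\Theta$.
\end{fact}

These facts control the overflow only up to an error of $o(N)$. They do not say whether it is zero.

\subsection{Cuckoo filter}

Let $D=2^f-1$ be the number of nonzero fingerprints; zero marks an empty slot. Following Eppstein's suggestion, we describe a cuckoo filter by its \emph{filter graph}. This is a $D$-regular graph $G$ on the cells, with edges colored by fingerprints so that each cell meets one edge of each color. An element $x$ has a uniformly random cell $h_1(x)$ and an independent uniformly random fingerprint $\fp(x)$. These select the edge of color $\fp(x)$ at $h_1(x)$, which is uniform among the $ND/2$ edges, and $\fp(x)$ is stored at one of its endpoints. In the original filter, the neighbor of $v$ with color $a$ is $v\oplus h_2(a)$ for a hash function $h_2$ with nonzero values. In Eppstein's filter it is $v\oplus a$, and $G$ is a disjoint union of cliques.

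A stored fingerprint and its cell determine an edge, so the fingerprint can be moved to its other cell without knowing the element. An insertion searches for a sequence of such moves that frees a slot. If the search is exhaustive, it fails only when the edges of the current set have positive overflow. We therefore analyze one set of $n$ elements; a fixed sequence of updates is covered by a union bound over its steps. A query looks for $\fp(x)$ in the two cells of $x$. It is positive exactly when some element of the set has selected the same edge, which for a nonmember has probability at most $\epsilon=2n/(ND)$.

\section{The modification and its graph}\label{sec:structure}

Our first change is \emph{sharing}: an edge selected by several elements is stored only once. An insertion begins with a query, and leaves the table alone if the answer is positive. This does not change the answer to any query, and nothing more is needed for the operations of a Bloom filter.

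To support deletions, we record the surplus copies of edges in a separate multiset, which serves as a collection of counters. A deletion removes a surplus copy if there is one, and otherwise removes the fingerprint from the table. Queries never use the counters. An edge can be named by its smaller endpoint and its color, so $t$ surplus copies form a sorted list of numbers below $N2^f$. We code the list by differences and keep it in a search tree in chunks of $\Theta(\log N)$ bits, as in~\cite{BB}. This takes $O(t\log(2+N2^f/t)+\log N)$ bits and $O(\log N)$ time per update. Since $\E t\le n\epsilon/2$, concavity bounds the expected space by $O(n\epsilon\log(2+1/\epsilon)+\log N)$ bits. The cost per element therefore tends to zero with the false positive rate.

Our second change is the choice of graph. Let $m=\lfloor(\log N)/(2f)\rfloor$. If $m\le1$, the fingerprints are long and we keep Eppstein's cliques. Otherwise we divide the table into subtables of $2^{fm+1}$ cells, and name each cell of a subtable by one bit and a vector of $m$ elements of the field of order $2^f$. We join $(0,x)$ to $(1,y)$ when $x_1\ne y_1$ and, for $2\le i\le m$,
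\[
x_i+y_i=
\begin{cases}
x_1y_{i-1}&\text{if }i=2\text{ or }i=3,\\
x_{i-2}y_1&\text{if }i\ge4\text{ and }i\equiv0,1\pmod4,\\
x_1y_{i-2}&\text{if }i\ge4\text{ and }i\equiv2,3\pmod4.
\end{cases}
\]
The color of this edge is $x_1+y_1$. Given one endpoint and a color, the equations determine the other endpoint one coordinate at a time, so this is a filter graph. As in Eppstein's filter, the first coordinate changes by an exclusive or with the fingerprint. Each subtable is a graph of Lazebnik and Ustimenko with a perfect matching removed, and therefore has girth at least $m+4$~\cite{LU}; see~\cite[Section~6]{LW} for this presentation. Neighbors can be found in constant time from a single read-only table of at most $2N^{3/4}$ entries, which takes the place of $h_2$. We call the filter with this graph and with sharing the \emph{modified cuckoo filter}.

Both changes are needed. Without sharing, the lower bound of Fan et al.\ applies to every filter graph. With sharing but with neighbors $v\oplus h_2(a)$, consider the edges of any $2b+1$ colors. They form a $(2b+1)$-regular graph whose components have at most $2^{2b+1}$ vertices, and the filter fails if all edges of one component are selected. At constant load each of these $\Omega(N)$ events has probability $2^{-O(f)}$, and they are independent in the Poisson model below. So when $D>2b$ and $f=o(\log N)$, such a filter fails with high probability, whatever $h_2$ is.

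\section{Analysis}\label{sec:analysis}

There are too many possible obstructions for a direct union bound. Instead we show that a large obstruction lies close to a much smaller tree, its skeleton, and take a union bound over skeletons. The neighborhood of a fixed skeleton typically has spare capacity. Conditioning on an event of probability $e^{-K}$ supplies only $O(K)$ additional edges, so the event that this capacity is used up must be exponentially unlikely.

\subsection{Reduction to percolation}\label{sec:poisson}

Give the edges of a graph $G$ independent uniform labels $U_e\in[0,1]$, and let $G_t$ consist of the edges with $U_e\le t$. If the number of elements is Poisson with mean $\alpha'bN$, then the edges of the filter graph are selected independent Poisson numbers of times. The distinct selected edges are distributed as $G_p$ with $p=1-e^{-2\alpha'b/D}$.

Let $\alpha$ and $\alpha'$ be constants. If $n\le\alpha bN$ and $\alpha<\alpha'$, then for large $N$ the Poisson number is at least $n$ with probability at least $1/2$. Any increasing event, such as failure, is then at most twice as likely for $n$ elements as in the Poisson model. If instead $n\ge\alpha bN$ and $\alpha>\alpha'$, the success probability for $n$ elements is at most that of the Poisson model plus $e^{-\Omega(N)}$.

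Until Section~\ref{sec:overall}, $G$ is any $D$-regular graph and $p=2c/D$ for a constant $c>0$. We treat two cases together.
\begin{description}
\item[Case A.] $D>2b$ is a constant, $c<c_{b,D}$, and $G$ has girth at least $g_0$.
\item[Case B.] $c<c_{b,\infty}$, and no two vertices are joined by more than $\theta D$ edges, where $\theta\le\theta_0$.
\end{description}
The constants $g_0$ and $\theta_0$ will be chosen last. Case~B forces $D\ge1/\theta_0$, and it includes every simple regular graph of such a degree. Put $d=D$ in Case~A and $d=\infty$ in Case~B. All constants will depend only on $b$, $c$, and $d$. Let $P_k$ be the maximum, over vertices $v$, of the probability that $G_p$ contains a $k$-vertex obstruction through $v$.

We use the standard bound of $(eD)^j$ on the number of $j$-edge subtrees of $G$ through a given vertex. Since $c\le b$, it gives
\begin{equation}\label{eq:trees}
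\sum_{\text{$j$-edge trees }Z\ni v}\Pr[Z\subseteq G_p]\le(2ec)^j\le(6b)^j.
\end{equation}

\subsection{A local allocation with spare capacity}

Fix $c'$ with $c<c'<c_{b,d}$, and put
\[
p'=\frac{2c'}{D},\qquad \T=\T(d,c'),\qquad
\eta=\min\Bigl(1,\frac1{2c'}-\frac1{2c_{b,d}}\Bigr).
\]
We first show that the allocation $\Theta$ of Fact~\ref{fact:as} gives the root $o$ of $\T$ load at most $b-\eta$, almost surely.

Take graphs $H_i$ converging to $\T$. Give each vertex an independent capacity $W$, equal to $b-1$ with probability $\eta$ and to $b$ otherwise. Along a subsequence, the graphs with their capacities converge almost surely, so Fact~\ref{fact:llm} applies. For a solution $q$ we have $\E[J\mathbf 1_{J>W}]=2c'q\Pr[J'\ge W]=2c'q^2$. The expression in that fact therefore equals $1+q^2-\E(J-W)^+/c'$. With $y=2c'q$ we have $\Pr[J\ge b]\le\Pr[J\ge2]\le y^2/2$, so
\[
\E(J-W)^+=\psi_d(y)+\eta\Pr[J\ge b]
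\le\frac{y^2}{4c_{b,d}}+\frac{\eta y^2}{2}\le\frac{y^2}{4c'}=c'q^2.
\]
Thus all but $o(|V(H_i)|)$ edges can be stored, almost surely and hence in expectation. Assign the remaining edges arbitrarily and average over the capacities. The result is an allocation whose loads exceed $b-\eta$ by a total of $o(|V(H_i)|)$. A balanced allocation does at least as well, and Fact~\ref{fact:as} proves the claim.

Next we make $\Theta$ local. Seen from a directed edge, $\T$ consists of two independent trees with offspring distribution $\Bin(d-1,2c'/d)$, joined by that edge. Under this law, let $\Theta_R$ be the conditional expectation of $\Theta$ given the subgraph within distance $R$ of the two endpoints. The law is symmetric under reversing the edge, so the two shares still sum to one. Splitting an edge evenly when its neighborhood has probability zero defines $\Theta_R$ on every graph $H$. Let $\omega_R(H,u)$ be the positive part of the load of $u$ minus $(b-\eta)$. For every finite vertex set $S$, the edges inside $S$ are allocated entirely to $S$, so
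\begin{equation}\label{eq:excess}
e_H(S)\le(b-\eta)|S|+\sum_{u\in S}\omega_R(H,u).
\end{equation}
The excess $\omega_R(H,u)$ is at most the degree of $u$. By martingale convergence, $\omega_R(\T,o)\to0$ almost surely as $R\to\infty$.

We will need to sum the excess over a ball in a denser random graph. Fix constants $L\ge1$ and $\Lambda\ge1$, let $p''=\min(1,\Lambda p')$, and let $B(z)$ be the ball of radius $L$ around $z$ in $G_{p''}$. We claim that, for suitable $R$, $g_0$, and $\theta_0$,
\begin{equation}\label{eq:ball}
\E\sum_{u\in B(z)}\omega_R(G_{p'},u)\le1\qquad\text{for every vertex }z.
\end{equation}
In Case~A, choose $R$ so that $\E\,\omega_R(\T,o)\le D^{-L-1}$. For large enough girth, every $\omega_R(G_{p'},u)$ has the same distribution as $\omega_R(\T,o)$. At most $D^{L+1}$ vertices are within distance $L$ of $z$ in $G$, which gives~\eqref{eq:ball}.

In Case~B, consider first the tree $\T(\infty,\Lambda c')$, and mark each edge independently with probability $1/\Lambda$. In the marked forest $\T'$, the component of the root is distributed as $\T$. Taking balls in the whole tree, the mass transport principle~\cite{AL} gives
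\[
\E\sum_{u\in B(o)}\omega_R(\T',u)=\E\bigl[|B(o)|\,\omega_R(\T',o)\bigr].
\]
The last integrand is at most $|B(o)|^2$, so by dominated convergence we may fix $R$ to make this expectation at most $1/2$.

Now explore $G_{p''}$ breadth first from $z$, marking the edges of $G_{p'}$. While a bounded number of vertices have been found, a step of the search closes a cycle with probability $O(\theta)$, and its number of new vertices is within $O(\theta)$ of Poisson in total variation. So as $\theta\to0$, the marked ball of radius $L+R+2$ converges in total variation to that of the tree, uniformly in $G$ and $z$. This ball determines the sum in~\eqref{eq:ball}. The sum is at most twice the number of edges of $G_{p''}$ meeting $B(z)$. That number is stochastically dominated by the total size of generations $1$ to $L+1$ of a $\Bin(D,p'')$ branching process, which has bounded second moment. The expectations therefore converge as well, and~\eqref{eq:ball} holds for small $\theta_0$. We have proved the following.

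\begin{lemma}\label{lem:local}
For all constants $L,\Lambda\ge1$ there is an $R$ such that \eqref{eq:excess} and \eqref{eq:ball} hold, provided that $g_0$ is large enough in Case~A and $\theta_0$ is small enough in Case~B. The spare capacity $\eta$ does not depend on $L$ or $\Lambda$.
\end{lemma}

\subsection{The skeleton of an obstruction}

Let $F$ be an obstruction with $k$ vertices. A \emph{$(\zeta,L)$-skeleton} of $F$ is a subtree $Z$ with at most $\zeta k$ vertices such that the edges of $F$ outside $Z$ can be partitioned into connected \emph{pieces}, each having at most $L$ edges and containing a vertex of $Z$. We build one from a sparse dominating set, a device familiar from Sapozhenko's method of counting connected sets~\cite{Sap}.

Let $v$ be a vertex of $F$, and suppose that $F$ has fewer than $\beta k$ vertex-disjoint cycles of length at most $2r$. Start a set $Q$ with $v$, the vertices of a maximal family of such cycles, and all vertices of degree more than some $\Delta\ge2$. So far $|Q|\le1+(2r\beta+3b/\Delta)k$.

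Consider a vertex $u$ at distance more than $r$ from $Q$. There are at least $2^r$ nonbacktracking walks of length $r$ from $u$. Their endpoints are distinct, because two walks with the same endpoint would contain a cycle of length at most $2r$ that avoids $Q$. Hence at least $2^r$ vertices are within distance $r$ of $u$. Add each vertex to $Q$ independently with probability $2^{-r/2}$, and then add every vertex that is still at distance more than $r$ from $Q$. The expected number of additions is at most $(2^{-r/2}+\exp(-2^{r/2}))k\le2^{1-r/2}k$. For some outcome, every vertex is within distance $r$ of $Q$ and
\[
|Q|\le1+\bigl(2r\beta+3b/\Delta+2^{1-r/2}\bigr)k.
\]

Now grow a tree $Z$ from $v$. Associate each vertex of $F$ with a nearest member of $Q$. While $Z$ misses part of $Q$, connectivity gives an edge between a vertex associated with a member in $Z$ and a vertex associated with a member outside $Z$. So a new member can be attached by a path of length at most $2r+1$. The final tree contains $Q$ and has at most $(2r+1)|Q|$ vertices. Given $\zeta>0$, we choose $r$, and then $\beta$, $\Delta$, and $k_0$, to make this at most $\zeta k$ for all $k\ge k_0$.

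To form the pieces, grow a breadth-first forest from $V(Z)$. It has depth at most $r$, and its nonroot vertices have degree at most $\Delta$ in $F$. Each forest edge at a root, together with the subtree below it, starts a piece with at most $\Delta^r$ nonroot vertices. Every nonforest edge with an endpoint outside $V(Z)$ joins the piece of one such endpoint. Any remaining edge outside $Z$ forms a piece by itself. No piece has more than $L=\Delta^{r+1}$ edges, which proves our next lemma.

\begin{lemma}\label{lem:skeleton}
For every $\zeta>0$ there are positive constants $r,\beta,L,k_0$ with the following property. An obstruction with $k\ge k_0$ vertices either has at least $\beta k$ vertex-disjoint cycles of length at most $2r$, or has a $(\zeta,L)$-skeleton through each of its vertices.
\end{lemma}

\subsection{The effect of conditioning}

Let $A$ be an event for $G_p$ of probability $e^{-K}>0$. We compare the conditioned graph with the unconditioned graphs $G_t$ by a sequential coupling, as in Marton's proof of measure concentration~\cite{Mar}.

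Build a graph $X$ by considering the edges of $G$ in a fixed order. Let $\nu_e$ be the probability that an independent copy of $G_p$ contains $e$, given that it lies in $A$ and agrees with $X$ on the earlier edges. Put $e$ in $X$ when $U_e\le\nu_e$. Then $X$ is distributed as $G_p$ conditioned on $A$. The relative entropy of its law with respect to that of $G_p$ is $K$. By the chain rule, $K=\sum_e\E\kl(\nu_e\|p)$, where $\kl$ is the relative entropy of two Bernoulli variables, measured with natural logarithms.

For $p<t\le1$ let $s=\ln(t/p)$, and note that $ts\ge t-p$. The variational formula for relative entropy gives
\[
\kl(\nu\|p)\ge\nu s-\ln(1-p+pe^s)\ge\nu s-(t-p)\ge(\nu-t)s.
\]
Since relative entropy is nonnegative, $(\nu-t)^+\le\kl(\nu\|p)/s$. The probability that $e\in X\setminus G_t$ is $\E(\nu_e-t)^+$, and summing over $e$ gives the following.

\begin{lemma}\label{lem:coupling}
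If $\Pr[G_p\in A]=e^{-K}$, there is a graph $X\in A$, determined by the labels $U_e$, such that $\E|X\setminus G_t|\le K/\ln(t/p)$ for every $t\in(p,1]$.
\end{lemma}

\subsection{Large obstructions}

We now combine the three lemmas. Put $\gamma=(\eta/8)\ln(c'/c)$, and choose $\zeta>0$ with $\zeta\le\eta/4$ and $(6b)^\zeta\le e^\gamma$. Take $r,\beta,L,k_0$ from Lemma~\ref{lem:skeleton}. Apply Lemma~\ref{lem:local} with this $L$ and with $\Lambda=(c'/c)^{L-1}$, so that $p''=\min(1,(c'/c)^Lp)$. Fix a vertex $v$ and a size $k\ge k_0$.

Let $Z$ be a subtree of $G$ through $v$ with at most $\zeta k$ vertices. Let $A_Z$ be the event that $G_p\cup Z$ contains a $k$-vertex obstruction with $Z$ as a $(\zeta,L)$-skeleton. Suppose that its probability is $e^{-K}>0$. Take $X$ from Lemma~\ref{lem:coupling}, and choose such an obstruction $F\subseteq X\cup Z$. Let $T=\bigcup_{z\in V(Z)}B(z)$.

Delete from $F$ the edges of $Z$, the other edges that are missing from $G_{p'}$, and every piece that has an edge missing from $G_{p''}$. A piece contained in $G_{p''}$ has all of its vertices in $T$. So the surviving edges are edges of $G_{p'}$ inside $V(F)\cap T$, and~\eqref{eq:excess} gives
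\[
bk+1-\zeta k-|X\setminus G_{p'}|-L\,|X\setminus G_{p''}|
\;\le\;(b-\eta)k+\sum_{u\in T}\omega_R(G_{p'},u).
\]
Take expectations. The graphs $G_{p'}$ and $G_{p''}$ are not conditioned on anything, so by~\eqref{eq:ball} the last sum has expectation at most $\zeta k$. By Lemma~\ref{lem:coupling}, each of the two terms involving $X$ has expectation at most $K/\ln(c'/c)$; if $p''=1$, the second is simply zero. Therefore
\[
\eta k\le2\zeta k+\frac{2K}{\ln(c'/c)},
\]
which implies $K\ge2\gamma k$. The event $A_Z$ is independent of the event $Z\subseteq G_p$. By~\eqref{eq:trees}, the probability that $G_p$ contains a $k$-vertex obstruction with a skeleton through $v$ is at most
\[
\sum_Z\Pr[Z\subseteq G_p]\Pr[A_Z]\le2(6b)^{\zeta k}e^{-2\gamma k}\le2e^{-\gamma k}.
\]

It remains to consider obstructions with at least $\beta k$ disjoint short cycles. In Case~A there are none, once $g_0>2r$. In Case~B, remove one edge from each cycle and extend the resulting paths to a spanning tree of the obstruction. Given the tree, there are at most $2^k$ choices for the set of path edges. For each path, an edge of $G_p$ outside the tree joins its ends with probability at most $\theta Dp\le2b\theta$, independently of the tree and of the other paths. By~\eqref{eq:trees}, the total probability is at most $(12b)^k(2b\theta)^{\beta k}$, which is at most $e^{-\gamma k}$ for small $\theta_0$. Sizes below $k_0$ are absorbed into the constant factor of the resulting bound.

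\begin{lemma}\label{lem:large}
There are constants $g_0$, $\theta_0>0$, and $\gamma>0$ such that $P_k=O(e^{-\gamma k})$ in Cases A and~B, uniformly in $G$ and $k$.
\end{lemma}

\subsection{Small obstructions}

In Case~B a direct count is better for small $k$. An obstruction consists of a spanning tree and $j=(b-1)k+2\ge k$ more edges, chosen from the at most $\theta Dk^2/2$ edges of $G$ on the same vertices. By~\eqref{eq:trees},
\begin{equation}\label{eq:small}
P_k\le(6b)^{k-1}\Bigl(\frac{eb\theta k^2}{j}\Bigr)^j\le(17b^2\theta k)^{(b-1)k+2}.
\end{equation}
We sum this from a constant size $\kappa$, as $\theta\to0$. The finitely many terms with $k<2\kappa+2$ are each $O(\theta^{(b-1)\kappa+2})$. For $2\kappa+2\le k\le\theta^{-1/3}$ the base in~\eqref{eq:small} is at most $\theta^{1/2}$, so these terms are bounded by a geometric series of the same order. By Lemma~\ref{lem:large}, the remaining terms total $O(\exp(-\gamma\theta^{-1/3}))$.

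\begin{lemma}\label{lem:small}
In Case~B, \eqref{eq:small} holds for all $k$, and $\sum_{k\ge\kappa}P_k=O(\theta^{(b-1)\kappa+2})$ for each constant~$\kappa$.
\end{lemma}

\subsection{Overall failure probability}\label{sec:overall}

We can now treat all fingerprint lengths at once.

\begin{theorem}\label{thm:main}
For every $b\ge2$ and $\alpha<\alpha_b$ there is a $\gamma>0$ such that the following holds uniformly over all fingerprint lengths $1\le f\le\log N$. The modified cuckoo filter with $n\le\alpha bN$ elements fails with probability
\[
O\Bigl(\min\bigl\{N^{1-b},\;N\exp(-\gamma N^{1/(4f)})\bigr\}\Bigr).
\]
If $f=o(\log N)$, the failure probability is $O(N^{-s})$ for every constant $s$.
\end{theorem}

\begin{proof}
If $D\le2b$, the filter graph contains no obstruction and the filter never fails. Otherwise, choose $\alpha<\alpha'<\alpha_b$ and let $c=\alpha'b$. Since $1-e^{-2c/D}\le2c/D$, Section~\ref{sec:poisson} bounds the failure probability by $2N\sum_kP_k$. The filter graph is simple, so Case~B applies with $\theta=1/D$ whenever $D\ge1/\theta_0$. For the finitely many other values of $D$, we have $c<c_{b,\infty}\le c_{b,D}$ and the girth tends to infinity with $N$, so Case~A applies. Thus Lemma~\ref{lem:large} holds with constants independent of $f$.

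Suppose that $m\le1$, so that $f>(\log N)/4$. A simple obstruction has at least $2b+2$ vertices. Lemma~\ref{lem:small} gives failure probability $O(ND^{-2b^2})=O(N^{1-b^2/2})=O(N^{1-b})$. The second bound is trivial in this range.

Suppose that $m\ge2$. By~\eqref{eq:moore}, every obstruction has at least $\kappa=2^{m/2+3}-2$ vertices. Since $f>(\log N)/(2m+2)$, we have $\kappa\ge2^{(m+1)/2}\ge N^{1/(4f)}$, and Lemma~\ref{lem:large} gives the second bound. When $f\le\sqrt{\log N}$, that bound implies the other claims. When $f>\sqrt{\log N}$, use~\eqref{eq:small} for $k\le\log^2N$, where its base is $2^{-(1-o(1))f}$, and use Lemma~\ref{lem:large} for larger $k$. The failure probability is then at most
\[
N^{1-(1-o(1))(b-1)\kappa/(2m+2)}+N^{-\omega(1)}.
\]
For $m\ge2$ the ratio $\kappa/(2m+2)$ is at least $7/3$, and $\frac73(b-1)>b$, so the first bound follows. If $f=o(\log N)$, then $m$ and this ratio tend to infinity, which proves the last claim.
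\end{proof}

\section{The exact threshold}\label{sec:exact}

For constant $f$, Case~A reaches the larger load $\alpha_{b,f}$ defined in~\eqref{eq:threshold}. (This may exceed one, because the load factor counts elements and not shared fingerprints.) We now show that no graph does better. We replace edges by loops one at a time, in the spirit of the interpolation method of Guerra~\cite{Gue} and of Franz and Leone~\cite{FL}. To make this work on an arbitrary fixed graph, we choose the probabilities of the loops separately for each edge.

\begin{lemma}\label{lem:converse}
Let $G$ be any $D$-regular graph on $N$ vertices, with $D>2b$, and let $p=2c/D\le1$. For every $0<y\le2c$,
\[
\E\,\Phi(G_p)\ge N\Bigl(\psi_D(y)-\frac{y^2}{4c}\Bigr).
\]
\end{lemma}

\begin{proof}
A loop $\ell_u$ is an edge that can be stored only at $u$. For a graph $H$, possibly with loops, the function $e_H(S)-b|S|$ is supermodular, so it has a largest maximizer $S(H)$. Adding an edge or loop raises $\Phi$ by one if its endpoints lie in $S(H)$, and otherwise leaves $\Phi$ unchanged. In either case $S(H)$ remains a maximizer, so $S(H)$ is increasing in $H$. In the first case every new maximizer was already a maximizer, so $S(H)$ does not change.

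Put $q=y/(2c)$. At each step we have a random graph of independent edges and loops. Choose an edge $uv$ of $G$ that has not been replaced, and let $H$ be the rest of the random graph. Define
\[
\mu=\Pr[u\in S(H)],\qquad\nu=\Pr[v\in S(H+\ell_u)].
\]
Both events are increasing, and together they imply $u,v\in S(H)$. By Harris's inequality~\cite{Har}, including $uv$ with probability $p$ raises the expected overflow by at least $p\mu\nu$.

Replace this edge by a loop at $u$ with probability $pa_u$ and an independent loop at $v$ with probability $pa_v$, where
\[
a_v=\max(\mu,q^2),\qquad a_u=q^2/a_v.
\]
The loops raise the expected overflow of $H$ by at most $pa_u\mu+pa_v\nu$. Moreover $(\mu-a_v)(\nu-a_u)\ge0$: either the first factor is zero, or it is negative and $a_u=1$. Expanding gives $\mu\nu\ge a_u\mu+a_v\nu-q^2$. So the replacement raises the expected overflow by at most $pq^2$. After all $ND/2$ replacements, if $Y_v$ is the number of loops at $v$, we have
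\[
\E\,\Phi(G_p)\ge\sum_v\E(Y_v-b)^+-Ncq^2.
\]

Let $x_v$ be the geometric mean of the $D$ loop probabilities at $v$. If these are not all equal, take two of them with $x<x_v<x'$ and replace them by $x_v$ and $xx'/x_v$. This preserves their product and lowers their sum. The probability that both loops appear is unchanged and the probability that at least one appears decreases. After at most $D$ such steps all probabilities equal $x_v$, so $Y_v$ stochastically dominates $\Bin(D,x_v)$. The geometric mean of the numbers $x_v$ is $pq$, because $a_ua_v=q^2$ on every edge. Their arithmetic mean is therefore at least $pq$. Since $\psi_D$ is convex and increasing,
\[
\sum_v\E(Y_v-b)^+\ge\sum_v\psi_D(Dx_v)\ge N\psi_D(Dpq)=N\psi_D(y).
\]
Finally, $cq^2=y^2/(4c)$.
\end{proof}

\begin{theorem}\label{thm:exact}
Fix $b\ge2$, $f$ with $2^f-1>2b$, and $\alpha>0$. Consider cuckoo filters with sharing that hold $n=\lfloor\alpha bN\rfloor$ elements.
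\begin{enumerate}
\item If $\alpha<\alpha_{b,f}$, there are constants $g_0$ and $\gamma>0$ such that every filter graph of girth $g\ge g_0$ fails with probability $O(N\exp(-\gamma2^{g/2}))$. Moreover, there are filter graphs that fail with probability $e^{-\Omega(N)}$.
\item If $\alpha>\alpha_{b,f}$, every filter graph fails with probability $1-e^{-\Omega(N)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\alpha'$ strictly between $\alpha$ and $\alpha_{b,f}$, and put $p=1-e^{-2\alpha'b/D}$ and $c=Dp/2$. By Section~\ref{sec:poisson} it suffices to consider $G_p$.

In the first part $c<c_{b,D}$, and the bound in terms of girth follows from Lemma~\ref{lem:large} and~\eqref{eq:moore}. For the exponential bound, fix one of the subtable graphs of Section~\ref{sec:structure} with girth at least $g_0$ and a constant number $M$ of vertices. Replace each vertex by $t=N/M$ copies, and each edge by an independent random perfect matching of the same color. The result is a filter graph of girth at least $g_0$. For a set $S$ of $k\le t/2$ vertices, expose the at most $Dk$ incident edges one at a time, each from an endpoint in $S$. Each ends in $S$ with conditional probability at most $2k/t$. So the expected number of $k$-sets spanning at least $2k$ edges is at most
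\[
\binom Nk\binom{Dk}{2k}\Bigl(\frac{2k}{t}\Bigr)^{2k}\le\Bigl(\frac{e^3D^2M^2k}{N}\Bigr)^k.
\]
The sum of these bounds over $1\le k\le N/(3e^3D^2M^2)$ is less than one. For some choice of the matchings, therefore, every obstruction has $\Omega(N)$ vertices, and Lemma~\ref{lem:large} gives failure probability $e^{-\Omega(N)}$.

In the second part $c>c_{b,D}$, so $\psi_D(y)-y^2/(4c)>0$ for some $y$. This function is nonincreasing for $y\ge2c$, so we may take $y\le2c$. Lemma~\ref{lem:converse} gives $\E\,\Phi(G_p)=\Omega(N)$. Each of the $ND/2$ independent edges affects $\Phi$ by at most one, and the bounded differences inequality~\cite{McD} gives $\Pr[\Phi(G_p)=0]=e^{-\Omega(N)}$.
\end{proof}

\section{Cuckoo filter without sharing}

Without sharing, a filter with short fingerprints cannot store all of its elements, but it may put the remainder in a stash. The smallest possible stash is the overflow. Our bounds show that almost all of the expected overflow comes from the collisions identified by Fan et al. The next theorem covers Eppstein's filter, and also the original filter with any injective function $h_2$.

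\begin{theorem}\label{thm:unshared}
Fix $b\ge2$ and $0<\alpha<\alpha_b$, and let $f$ be at least a sufficiently large constant. On any simple filter graph, a cuckoo filter without sharing that holds $n=\lfloor\alpha bN\rfloor$ elements has expected overflow
\[
\bigl(1+O(f2^{-f})\bigr)\lambda,\qquad\text{where}\quad
\lambda=\frac{n\epsilon^{2b}}{(2b+1)!},\quad\epsilon=\frac{2n}{ND}.
\]
Its failure probability is $\Theta(\min\{1,n2^{-2bf}\})$.
\end{theorem}

\begin{proof}
Let $Y_e\sim\Bin(n,2/(ND))$ be the number of elements that select the edge $e$. Its mean is $\epsilon=\Theta(1/D)$, and $D<N$ because the graph is simple. Hence $\Pr[Y_e>2b]$ and $\E(Y_e-2b)^+$ are both $(1+O(1/D))\,\epsilon^{2b+1}/(2b+1)!$. At most $2b$ copies of an edge can be stored, so the overflow is at least $\sum_e(Y_e-2b)^+$. This sum has expectation $(1+O(1/D))\lambda$.

For the upper bound, call a cell \emph{bad} if it lies in an obstruction with at least three vertices. Removing the copies just counted destroys all two-vertex obstructions, and removing the edges at bad cells destroys the rest. Choose $c$ with $\alpha b<c<c_{b,\infty}$. Replace each edge of the filter graph by $j$ parallel edges, and keep each with probability $2c/(jD)$. This is Case~B with $\theta=1/D$, and as $j\to\infty$ it converges to the Poisson model with mean $cN$. Being bad is an increasing event, so Lemma~\ref{lem:small} and Section~\ref{sec:poisson} show that a cell is bad with probability $O(D^{-(3b-1)})=O(D^{-2b-1})$.

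The degree of a cell is binomial with mean at most $2b$, so degrees above $3bf$ contribute $O(2^{-3bf})$ to its expectation. The expected number of edges at bad cells is therefore $O(NfD^{-2b-1})=O(f2^{-f}\lambda)$. This proves the formula for the expected overflow, which also bounds the failure probability from above. In the other direction, the variables $Y_e$ are negatively associated~\cite{DR}, so the success probability is at most $\prod_e\Pr[Y_e\le2b]\le\exp(-(1-O(1/D))\lambda)$. Since $\lambda=\Theta(n2^{-2bf})$, the result follows.
\end{proof}

In particular, for any constant $s>0$, Eppstein's filter fails with probability $O(n^{-s})$ if and only if $f\ge(s+1)(\log n)/(2b)-O(1)$. This holds for every $b\ge2$ and every fixed load below $\alpha_b$.

\end{document}
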